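% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoBlackBoxes
\NoRunningHeads

\topmatter
\title Nonabelian Toda Equations and Quasideterminants
without Marchenko Lemma
\endtitle
\endtopmatter

\document

\centerline{\bf Abstract}

We give a short proof of the theorem of Etingof, Gelfand, and Retakh
that ratios of quasideterminants of Wronski matrices solve the periodic
Toda equations over any associative algebra. The proof consists of
differentiating two linear relations, once each, and multiplying the
results by one column vector. The Langmuir and nonlinear Schr\"odinger
equations are treated in a similar way.

\bigskip
\centerline{\bf Introduction}

Let $Q$ be an associative algebra with unit. By a derivation of $Q$ we
mean an additive map obeying the Leibniz rule; it acts on rows and
matrices entry by entry. Fix commuting derivations
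$\partial_1,\partial_2$ of $Q$.

\proclaim{Definition 1} A solution of the $n$-periodic Toda system is a
family of invertible elements $g_k\in Q$, $k\in\Bbb Z/n\Bbb Z$, such that
$$
\partial_1((\partial_2g_k)g_k^{-1})=g_kg_{k-1}^{-1}-g_{k+1}g_k^{-1}.
\tag 1
$$
\endproclaim

Etingof, Gelfand, and Retakh [EGR2, Theorem 5] found solutions of (1) in
which $g_k$ is a ratio of two quasideterminants of order $N$. Our purpose
is to simplify the proof of their theorem. The ratio $g_k$ is the lowest
coefficient of a linear differential equation
$y^{(N)}=g_ky+\dots+h_ky^{(N-1)}$. We read off from the Leibniz rule that
the two outer coefficients satisfy
$$
(\partial_2g_k)g_k^{-1}=h_{k+1}-h_k,\qquad
\partial_1h_{k+1}=1-g_{k+1}g_k^{-1}.\tag 2
$$
Eliminating $h$ gives (1). The complete argument is in subsections 1
and 2. Subsections 3 and 4, which are not needed for it, deal with the
other two equations studied in [EGR2].

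The nonabelian Toda system goes back to Polyakov (see [Kr]). The proof in
[EGR2] first shows, by a lemma of Marchenko [M], that the logarithmic
derivatives of the Wronski matrices satisfy the second order system (1)
in $N\times N$-matrices. It then descends to $Q$ by computing quotients
of Frobenius cells. Li and Nimmo [LN] obtain solutions of this kind, on an
arbitrary background, by iterating a Darboux transformation. Their
induction on $N$ uses the noncommutative Jacobi identity and homological
relations, and inverts a quasideterminant at every step. For related
equations there are verifications by quasideterminant identities
[GN, GNO, LSYZ], and arguments which pass through a matrix equation
[DM, ZLS]. The proof below needs no matrix Toda system, no Lax pair, no
induction, and no formula for the derivative of an inverse. About
quasideterminants it assumes only the definition.

\remark{Remark} The idea of differentiating the linear equation with
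prescribed solutions is classical. It underlies the direct method of
Date [D] and the dressing method, and it is applied to the nonperiodic
nonabelian Toda system in [EGR1]. Splittings of (1) such as (2) are also
known: they appear among the equations for dressing operators (see [UT],
and [AAGMM] for matrix coefficients). Our contribution is the shortcut:
one column of the inverse Wronski matrix extracts both equations (2) and
discards all the other coefficients, so no identity between operators
has to be established.
\endremark

\subhead 1. The linear equation of a Wronski matrix\endsubhead
We recall the definition from [GR]. Let $X=(x_{ij})$ be a square matrix
over $Q$, and let $X^{ij}$ be $X$ with row $i$ and column $j$ deleted.
Let $r$ and $s$ be that row and that column with $x_{ij}$ omitted. The
{\it quasideterminant} $|X|_{ij}$ is defined when $X^{ij}$ is invertible,
and equals
$$
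|X|_{ij}=x_{ij}-r(X^{ij})^{-1}s
$$
(for a $1\times1$-matrix it is $x_{11}$). Clearing $r$ and $s$ by row and
column operations turns $X$, after reordering, into
$\operatorname{diag}(X^{ij},|X|_{ij})$. Hence a quasideterminant of an
invertible matrix is invertible whenever it is defined.

Let $\partial$ be a derivation of $Q$, and write $y'=\partial y$,
$y^{(i)}=\partial^iy$. The Wronski matrix $W=W(f)$ of a row $f\in Q^N$
has the rows $f,f',\dots,f^{(N-1)}$. Assume that $W$ is invertible, and
put $(c_0,\dots,c_{N-1})=f^{(N)}W^{-1}$. Then $y=f$ satisfies
$$
y^{(N)}=\sum c_iy^{(i)}.\tag 3
$$
Here and below, sums run over $i=0,\dots,N-1$. We call (3) {\it the
equation of} $f$, and $g=c_0$, $h=c_{N-1}$ its {\it lowest} and
{\it highest} coefficients. The row $fA$ also satisfies (3) for any
$N\times N$-matrix $A$ with $A'=0$.

Let $v$ be the first column of $W^{-1}$. Then $fv=1$, $f^{(i)}v=0$ for
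$0<i<N$, and $f^{(N)}v=g$. So for any $x_0,\dots,x_{N-1}\in Q$
$$
\Bigl(\sum x_if^{(i)}\Bigr)v=x_0,\qquad
\Bigl(\sum x_if^{(i+1)}\Bigr)v=x_{N-1}g.\tag 4
$$

The next lemma is a case of the noncommutative Cramer rule (cf.\
[EGR2, Proposition 1]).

\proclaim{Lemma 1} If $|\partial W|_{NN}$ is defined, then so is
$|W|_{1N}$, and $g=|\partial W|_{NN}|W|_{1N}^{-1}$.
\endproclaim

{\bf Proof}. The matrices $W$ and $\partial W$ share the rows
$f',\dots,f^{(N-1)}$. Write these rows as $(M\ \,s)$, where $s$ is the
last column. Then $M=W^{1N}=(\partial W)^{NN}$ is invertible. The shared
rows annihilate the column $z=\binom{-M^{-1}s}{1}$ (take $z=1$ if $N=1$),
while $fz=|W|_{1N}$ and $f^{(N)}z=|\partial W|_{NN}$ by definition.
Multiplying (3), with $y=f$, by $z$ gives
$|\partial W|_{NN}=g|W|_{1N}$. $\square$

\subhead 2. The periodic Toda system\endsubhead
For $k\in\Bbb Z/n\Bbb Z$ let $f_k=(f_{k1},\dots,f_{kN})$ be a row over
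$Q$, and let $A_k=\operatorname{diag}(a_{k1},\dots,a_{kN})$ be an
invertible matrix over $Q$. Assume that
$$
\partial_1A_k=\partial_2A_k=0,\qquad
\partial_1f_k=f_{k-1}A_k^{-1},\qquad
\partial_2f_k=f_{k+1}A_{k+1}.\tag 5
$$
We use subsection 1 with $\partial=\partial_2$, and put $W_k=W(f_k)$.

\proclaim{Theorem 2 {\rm [EGR2, Theorem 5]}} If all $W_k$ are invertible
and all $|\partial_2W_k|_{NN}$ are defined, then the elements
$$
g_k=|\partial_2W_k|_{NN}|W_k|_{1N}^{-1}
$$
form a solution of the Toda system (1).
\endproclaim

{\bf Proof}. The matrix $\partial_2W_k=W_{k+1}A_{k+1}$ is invertible,
hence so is $g_k$. By Lemma 1, $g_k$ is the lowest coefficient of the
equation of $f_k$. Let $h_k$ be the highest one.

Fix $k$ and put $f=f_k$. Let $c_i$ and $d_i$ be the coefficients of the
equations of $f_k$ and $f_{k+1}$. Since $f'=f_{k+1}A_{k+1}$, we have
$$
f^{(N)}=\sum c_if^{(i)},\qquad f^{(N+1)}=\sum d_if^{(i+1)}.\tag 6
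$$
By (5), $\partial_1f'=f$, and so $\partial_1f^{(i+1)}=f^{(i)}$ for all
$i\ge0$. Apply $\partial_2$ to the first relation in (6) and $\partial_1$
to the second:
$$
\align
\sum d_if^{(i+1)}&=\sum(\partial_2c_i)f^{(i)}+\sum c_if^{(i+1)},\\
f^{(N)}&=\sum(\partial_1d_i)f^{(i+1)}+\sum d_if^{(i)}.
\endalign
$$
Multiply on the right by the first column of $W_k^{-1}$. By (4), each sum
leaves one term:
$$
\align
h_{k+1}g_k&=\partial_2g_k+h_kg_k,\\
g_k&=(\partial_1h_{k+1})g_k+g_{k+1}.
\endalign
$$
Thus (2) holds for every $k$, and
$$
\partial_1((\partial_2g_k)g_k^{-1})=\partial_1h_{k+1}-\partial_1h_k
=g_kg_{k-1}^{-1}-g_{k+1}g_k^{-1}.\qquad\square
$$

\remark{Remark} The proof works equally well for $k\in\Bbb Z$ and for
nondiagonal $A_k$. The assumption on quasideterminants can also be
dropped, if $g_k$ is defined as the lowest coefficient of the equation of
$f_k$. One only has to check that, in subsection 1, $g$ is invertible
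whenever $W$ and $\partial W$ are. Let $\bar v$ be the last column of
$(\partial W)^{-1}$. Then $v=\bar vg$ and $\bar v=v(f\bar v)$, as one sees
by applying $\partial W$ and $W$ respectively. Multiplying on the left by
$f$ and by $f^{(N)}$ respectively gives $1=(f\bar v)g$ and
$1=g(f\bar v)$.
\endremark

{\bf Example}. Let $n=2$, $Q=S[[t_1,t_2]]$ for a $\Bbb Q$-algebra $S$, and
$\partial_j=\partial/\partial t_j$. For $A\in GL_N(S)$ and rows
$p,q\in S^N$, the rows
$$
f_k=pe^{A^{-1}t_1+At_2}+(-1)^kqe^{-A^{-1}t_1-At_2}
$$
satisfy (5) with $A_k=A$. They give a solution of (1) as soon as the
constant terms of $W_0$ and $W_1$, whose rows are
$(p+(-1)^{k+i}q)A^i$, are invertible. For diagonal $A$ this is the
sine-Gordon example of [EGR2, subsection 7].

\subhead 3. The Langmuir lattice\endsubhead
Let $\partial$ be a derivation of $Q$. For $k\in\Bbb Z$ let rows
$f_k\in Q^N$ and $N\times N$-matrices $A_k$ satisfy
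$$
A_k'=0,\qquad f_k'=f_{k+2},\qquad f_k'+f_k=f_{k+1}A_k.
$$
Assume that all $W_k=W(f_k)$ are invertible, and let $g_k$, $h_k$ be the
lowest and highest coefficients of the equation of $f_k$. Since
$\partial W_k=W_{k+2}$, the last remark shows that $g_k$ is invertible.
Lemma 1 expresses it by quasideterminants whenever they are defined.

\proclaim{Theorem 3 {\rm (cf.\ [EGR2, Theorem 8])}} The elements
$U_k=g_kg_{k-1}^{-1}$ satisfy
$$
U_k=1+h_{k+1}-h_k,\qquad \partial U_k=U_{k+1}U_k-U_kU_{k-1}.
$$
\endproclaim

{\bf Proof}. Put $f=f_k$, and let $v$ be the first column of $W_k^{-1}$.
We compute $f^{(N+1)}v$ by (4) in three ways: by differentiating the
equation of $f_k$, by substituting $f'$ into the equation of $f_{k+2}$,
and by substituting $f'+f$ into the equation of $f_{k+1}$. The results are
$$
g_k'+h_kg_k=h_{k+2}g_k=h_{k+1}g_k+g_{k+1}-g_k.
$$
The second equality says that $U_{k+1}=1+h_{k+2}-h_{k+1}$. The first then
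becomes $g_k'=(U_{k+1}+U_k-2)g_k$. Differentiating $U_kg_{k-1}=g_k$, we get
$$
U_k'=(U_{k+1}+U_k-2)U_k-U_k(U_k+U_{k-1}-2)=U_{k+1}U_k-U_kU_{k-1}.
\quad\square
$$

\subhead 4. The nonlinear Schr\"odinger equation\endsubhead
Let $\partial_0$ and $\partial$ be commuting derivations of $Q$; primes
refer to $\partial$. Let $b\in Q$ and $N\times N$-matrices $A,C$ be
annihilated by both derivations, with $b^2=1$. Let $f\in Q^N$ be a row
such that $W=W(f)$ is invertible and
$$
bf'=fA,\qquad \partial_0f+bf''=fC.\tag 7
$$
Let $h$ be the highest coefficient of the equation of $f$.

\proclaim{Theorem 4 {\rm (cf.\ [EGR2, Theorem 10])}} The element $U=hb-bh$
satisfies
$$
2b\partial_0U+\partial^2U+2U^3=0.
$$
\endproclaim

{\bf Proof}. Let $c=(c_0,\dots,c_{N-1})$, so that $f^{(N)}=cW$, and put
$u=cb-bc$. The entries of the row $u$ anticommute with $b$. Its last entry
is $U$; let $p$ be the preceding one ($p=0$ if $N=1$).

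By (7), the rows $bf'$, $f''=fA^2$, and $\partial_0f+bf''$ all satisfy (3).
Comparing with the results of applying $\partial$ and $\partial_0$ to
$f^{(N)}=cW$, we find
$$
bc'W=uW',\qquad (\partial_0c)W=uW''.\tag 8
$$
Multiplied on the right by $A$, the first relation gives $uW''=-c'bW'$.
Differentiated, it gives $uW''=bc''W+(bc'-u')W'$. Adding these and using
the second relation, we get
$$
2(\partial_0c)W=bc''W-2u'W'.\tag 9
$$
Now multiply (9) and the first relation of (8) by the last column of
$W^{-1}$:
$$
2\partial_0h=bh''-2(p'+U'h),\qquad bh'=p+Uh.
$$
Eliminating $p$, and taking the anticommutator of the second equality
with $b$, we obtain respectively
$$
2\partial_0h+bh''=2Uh',\qquad h'+bh'b=U^2.
$$
The commutator of the first of these with $b$ is therefore
$$
2\partial_0U+bU''=2U(h'b+bh')=2U^3b=-2bU^3.
$$
It remains to multiply by $b$ on the left. $\square$

\remark{Remark} We follow the numbering of the arXiv text of [EGR2]. There,
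the second formula for the Langmuir solution and the statement of
Theorem 10 have $g$ where we have $h$. The two agree for $N=1$. For larger
$N$ we read this as a misprint, since the arguments of [EGR2] produce the
$(N,N)$ entry of $(\partial W)W^{-1}$, which is $h$. The Toda theorem is
not affected.
\endremark

\Refs
\widestnumber\key{AAGMM}

\ref\key AAGMM\by \'Alvarez-Fern\'andez, C., Ariznabarreta, G.,
Garc\'{\i}a-Ardila, J.C., Ma\~nas, M., and Marcell\'an, F.
\paper Transformation theory and Christoffel formulas for matrix
biorthogonal polynomials on the real line\jour arXiv:1605.04617\endref

\ref\key D\by Date, E.\paper On a direct method of constructing
multi-soliton solutions\jour Proc. Japan Acad. Ser. A\vol 55\yr 1979
\pages 27--30\endref

\ref\key DM\by Dimakis, A., and M\"uller-Hoissen, F.\paper With a
Cole-Hopf transformation to solutions of the noncommutative KP hierarchy
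in terms of Wronski matrices\jour J. Phys. A\vol 40\yr 2007\page F321
\endref

\ref\key EGR1\by Etingof, P., Gelfand, I., and Retakh, V.\paper
Factorization of differential operators, quasideterminants, and nonabelian
Toda field equations\jour Math. Res. Lett.\vol 4\yr 1997\pages 413--425
\endref

\ref\key EGR2\by Etingof, P., Gelfand, I., and Retakh, V.\paper Nonabelian
integrable systems, quasideterminants, and Marchenko lemma\jour Math. Res.
Lett.\vol 5\yr 1998\pages 1--12\finalinfo arXiv:q-alg/9707017\endref

\ref\key GN\by Gilson, C.R., and Nimmo, J.J.C.\paper On a direct approach
to quasideterminant solutions of a noncommutative KP equation\jour J.
Phys. A\vol 40\yr 2007\page 3839\endref

\ref\key GNO\by Gilson, C.R., Nimmo, J.J.C., and Ohta, Y.\paper
Quasideterminant solutions of a non-Abelian Hirota-Miwa equation\jour J.
Phys. A\vol 40\yr 2007\page 12607\endref

\ref\key GR\by Gelfand, I., and Retakh, V.\paper Determinants of matrices
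over noncommutative rings\jour Funct. Anal. Appl.\vol 25\issue 2\yr 1991
\pages 91--102\endref

\ref\key Kr\by Krichever, I.M.\paper The periodic non-abelian Toda chain
and its two-dimensional generalization\jour Russ. Math. Surv.\vol 36
\issue 2\yr 1981\pages 82--89\endref

\ref\key LN\by Li, C.X., and Nimmo, J.J.C.\paper Quasideterminant
solutions of a non-Abelian Toda lattice and kink solutions of a matrix
sine-Gordon equation\jour arXiv:0711.2594\endref

\ref\key LSYZ\by Li, S.-H., Shen, S.-F., Yu, G.-F., and Zhang, J.-Y.
\paper A direct method in noncommutative integrable systems
\jour arXiv:2506.18661\endref

\ref\key M\by Marchenko, V.A.\book Nonlinear equations and operator
algebras\publ Reidel\publaddr Dordrecht\yr 1988\endref

\ref\key UT\by Ueno, K., and Takasaki, K.\paper Toda lattice hierarchy
\jour Adv. Stud. Pure Math.\vol 4\yr 1984\pages 1--95\endref

\ref\key ZLS\by Zhang, J.-Y., Li, S.-H., and Shen, S.-F.\paper A twisted
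Marchenko lemma and applications\jour arXiv:2610.28233\endref

\endRefs
\enddocument
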